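\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{bm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\balph}{\bm{\alpha}}
\newcommand{\btau}{\bm{\tau}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the gaps theorems for cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haynes recently proved that, when $1,\alpha_1,\alpha_2$ is a basis of a real cubic field, the points $m_1\alpha_1+m_2\alpha_2 \bmod 1$, $0\le m_i<\tau_i$, have arbitrarily many distinct gaps for suitable $\tau_1,\tau_2$. For totally real fields his proof uses an orbit density theorem of Shapira. For the other fields it uses Baker's theory, and gives a small power of $\log\max\{\tau_1,\tau_2\}$ as a lower bound. We give one elementary argument for all real cubic fields, whose deepest ingredient is Dirichlet's unit theorem. It produces at least $c(\log\max\{\tau_1,\tau_2\})^{1/3}$ distinct gaps infinitely often.
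\end{abstract}

\maketitle

\section{Introduction}\label{sec.Intro}

By the three gap theorem \cite{Sos1958,Sura1958,Swie1959}, the first $N$ multiples of a real number cut the circle $\R/\Z$ into arcs of no more than three different lengths. To state the corresponding problem in two variables, take $\balph=(\alpha_1,\alpha_2)\in\R^2$ and $\btau=(\tau_1,\tau_2)$ with $\tau_1,\tau_2\ge 1$, and let $G(\balph,\btau)$ count the different lengths of the arcs into which the circle is cut by
\[
S(\balph,\btau)=\{m_1\alpha_1+m_2\alpha_2\bmod 1:\ m_i\in\Z,\ 0\le m_i<\tau_i\}.
\]

This number need not be bounded. Haynes and Marklof \cite{HaynMark2020} proved that for almost all $\balph$ it is unbounded even on the ray $\tau_1=\tau_2$, and Berth\'e and Kim \cite{BertKim2018} constructed explicit examples. On the other hand, a theorem of Boshernitzan and Dyson (see \cite{Bleh2012}) shows that it is bounded on each ray when $\balph$ is badly approximable, as happens when $1,\alpha_1,\alpha_2$ is a basis of a cubic field. Haynes \cite{Hayn2026} showed that for these algebraic pairs $G(\balph,\btau)$ is nevertheless unbounded when $\tau_1$ and $\tau_2$ vary independently. Our purpose is to give a short proof of his results, in the following stronger form, where $|\btau|=\max\{\tau_1,\tau_2\}$.

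\begin{theorem}\label{thm.Main}
Suppose that $K\subset\R$ is any cubic field and that $1,\alpha_1,\alpha_2$ is a basis of $K$ over $\Q$. Then, for some $c=c(\balph)>0$, there are infinitely many $\btau\in\N^2$ with
\[
G(\balph,\btau)\ \ge\ c\,(\log|\btau|)^{1/3}.
\]
\end{theorem}

This contains both theorems of \cite{Hayn2026}. Theorem 1 there gives unboundedness, without a rate, for totally real $K$. It rests on the dynamical results of \cite{HaynMark2020} and on Shapira's theorem \cite{Shap2011} about dense orbits in the space of lattices. Theorem 2 there treats fields with a complex embedding by a separate construction, and has, in place of $1/3$, a very small exponent derived from the theorem of Baker and W\"ustholz \cite{BakeWust1993}. We use none of these results. In a remark at the end of the paper we show that Roth's theorem improves $1/3$ to any exponent below $1/2$, which is the value suggested by the computations reported in \cite{Hayn2026}.

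The construction in \cite{Hayn2026} requires two elements of $\Z+\Z\alpha_1+\Z\alpha_2$, with the signs and relative sizes of their coefficients under control, and it determines a family of gaps exactly. Our main observation is that one element is enough, with no conditions on the signs of its coefficients. If $\beta$ is still the shortest gap when both sides of the rectangle are about $3J$ times the corresponding coefficients of $\beta$, then some rectangle has $J$ distinct gaps. In a cubic field, multiplication by units supplies elements $\beta$ of height $e^{O(n)}$, one of whose coefficients is about $n$ times smaller than the other. These have the required property with $J$ of order $n^{1/3}$, because a shorter gap $\lambda$ would make the discriminant of $\lambda/\beta$ too small.

Several of the ideas come from earlier work. Arithmetic progressions of gaps appear in \cite[Proposition 5]{HaynMark2020}, and the choice of a unit with unbalanced coefficients as the common difference is made in \cite{Hayn2026}. Translating and subtracting gaps are familiar steps in proofs of the three gap theorem (see for example \cite{Lian1979}). The use of units to control ratios of conjugates goes back to Cassels and Swinnerton-Dyer \cite{CassSwin1955} and to Peck \cite{Peck1961}; a recent account in terms of the lattice of logarithms of units is given by Dhanda, Flynn, and Haynes \cite{DhanFlynHayn2026}. We avoid linear forms in logarithms by letting $n$ run only through denominators of convergents, as in Chebyshev's classical theorem on inhomogeneous approximation.

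Section \ref{sec.Gaps} contains the combinatorial criterion, and Section \ref{sec.Units} the choice of $\beta$. The two are combined in Section \ref{sec.Proof}.

\medskip
\noindent\textbf{Notation:} The numbers $1,\alpha_1,\alpha_2$ are always linearly independent over $\Q$. We put $\Lambda=\Z+\Z\alpha_1+\Z\alpha_2$, and for $\lambda\in\Lambda$ we denote the coefficient of $\alpha_i$ in $\lambda$ by $m_i(\lambda)$. Constants implied by $O$, $\ll$, and $\asymp$ may depend on $\balph$, and on nothing else except as shown by a subscript.

\section{Many gaps from one shortest gap}\label{sec.Gaps}

The result of this section does not require $\balph$ to be algebraic.

\begin{proposition}\label{prop.Gaps}
Let $J\in\N$, and let $\beta$ be a positive element of $\Lambda$ whose coefficients $M_1=m_1(\beta)$ and $M_2=m_2(\beta)$ are non-zero. Suppose that no $\lambda\in\Lambda$ satisfies
\begin{equation}\label{eqn.Shorter}
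0<\lambda<\beta,\qquad |m_1(\lambda)|\le 3J|M_1|,\qquad |m_2(\lambda)|\le 3J|M_2|.
\end{equation}
Then $G(\balph,\btau)\ge J$ for some $\btau\in\N^2$ with $\tau_i\le 4J|M_i|$, $i=1,2$.
\end{proposition}

\begin{proof}
Changing the sign of $\alpha_i$ only rotates $S(\balph,\btau)$, so we may assume that $M_1,M_2>0$. We use the coordinates $x(\lambda)=m_1(\lambda)/M_1$ and $y(\lambda)=m_2(\lambda)/M_2$, in which $x(\beta)=y(\beta)=1$. The hypothesis says that, for $\lambda\in\Lambda$,
\begin{equation}\label{eqn.Hyp}
\lambda>0,\quad \lambda\ne\beta,\quad |x(\lambda)|,|y(\lambda)|\le 3J\qquad\Longrightarrow\qquad\lambda>\beta.
\end{equation}

\noindent\emph{The rectangle:} Consider the set
\[
T=\{\lambda\in\Lambda:\ \lambda>0,\ \ x(\lambda)y(\lambda)\le 0,\ \ |x(\lambda)-y(\lambda)|\le 2J\}.
\]
It contains $1$, and it lies in finitely many cosets of $\Z$, since $|x|+|y|\le 2J$ on $T$. It therefore has a least element $\delta$. After interchanging $\alpha_1$ and $\alpha_2$ if necessary, we can write
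\[
x(\delta)=a,\qquad y(\delta)=-b,\qquad 0\le a,b\le 2J.
\]
No integer multiple of $\beta$ belongs to $T$. Applying \eqref{eqn.Hyp} to $\delta,\delta-\beta,\ldots$ in turn, we thus find that
\begin{equation}\label{eqn.Positive}
\delta-j\beta>0\qquad(0\le j\le J).
\end{equation}
It follows that $a<1$, as otherwise $\delta-\beta$ would be a smaller element of $T$.

Take $\btau=\bigl(JM_1,(b+J+1)M_2\bigr)$. Since $bM_2$ is an integer, this lies in $\N^2$, and it satisfies $\tau_i\le 4JM_i$. The gaps of $S(\balph,\btau)$ are the differences between consecutive elements of its preimage in $\R$, which is
\[
\widetilde S=\{\lambda\in\Lambda:\ 0\le x(\lambda)<J,\ \ 0\le y(\lambda)<b+J+1\}.
\]

\noindent\emph{The gaps:} For an integer $0\le j<J$, choose $p\in\widetilde S$ with $x(p)=j$ and $y(p)=b+J$, and let $q$ be the next larger element of $\widetilde S$. We claim that $x(q)<1$. This will prove the proposition, since then $\lfloor x(q-p)\rfloor=-j$, so that different values of $j$ give different gaps $q-p$.

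Suppose that $x(q)\ge 1$. We have $|x(q-p)|<J$ and $-3J\le y(q-p)<1$, so $q-p>\beta$ by \eqref{eqn.Hyp}. Hence $q-\beta$ lies strictly between $p$ and $q$, and is not in $\widetilde S$. As $x(q)\ge 1$, this forces $y(q)<1$.

Now let $r=p+\delta-j\beta$. Then $x(r)=a<1$ and $y(r)=J-j\ge 1$, so $r$ is an element of $\widetilde S$ different from $q$. By \eqref{eqn.Positive} it is larger than $p$, and therefore $p<q<r$. We conclude that
\[
0<r-q<\delta,\qquad -J<x(r-q)<0,\qquad 0<y(r-q)\le J.
\]
Thus $r-q$ is an element of $T$ smaller than $\delta$, a contradiction.
\end{proof}

\section{Units in cubic fields}\label{sec.Units}

From now on $K$ and $\balph$ are as in Theorem \ref{thm.Main}. Let $\gamma\mapsto\gamma'$ and $\gamma\mapsto\gamma''$ be the two embeddings of $K$ in $\C$ other than the inclusion. They are either both real or complex conjugate. Every irrational $\gamma\in K$ generates $K$, so for such $\gamma$ the numbers $\gamma,\gamma',\gamma''$ are distinct. Put
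\[
\rho=\frac{\alpha_2''-\alpha_2}{\alpha_2'-\alpha_2}\ne 0,\qquad L(\lambda)=\lambda''-\rho\lambda'.
\]
There is a constant $c_0\ne 0$ such that, for all $\lambda\in\Lambda$,
\begin{equation}\label{eqn.Coeff}
\begin{aligned}
L(\lambda)&=(1-\rho)\lambda+c_0\,m_1(\lambda),\\
\lambda'&=\lambda+(\alpha_1'-\alpha_1)\,m_1(\lambda)+(\alpha_2'-\alpha_2)\,m_2(\lambda).
\end{aligned}
\end{equation}
The second identity is immediate. For the first, the additive map $L(\lambda)-(1-\rho)\lambda$ vanishes at $1$ and at $\alpha_2$, and it does not vanish identically because the three embeddings are linearly independent over $\C$.

By \eqref{eqn.Coeff}, a small element $\beta\in\Lambda$ will have unbalanced coefficients if $\beta''/\beta'$ is close to $\rho$. We arrange this by means of the group $U$ of those $u\in K$ which satisfy $u\Lambda=\Lambda$ and are positive in every real embedding. This is the group of totally positive units of the order $\{\gamma\in K:\gamma\Lambda\subseteq\Lambda\}$, and its elements satisfy $uu'u''=1$. Dirichlet's unit theorem for orders \cite[Chapter 2]{BoreShaf1966} says that if $K$ is totally real then $\{(\log u',\log u''):u\in U\}$ is a lattice in $\R^2$, and that otherwise $U$ is infinite cyclic.

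\begin{lemma}\label{lem.Units}
There is a finitely generated additive group $\Lambda_0\subset K$, with $\Lambda_0\cap\Q=\Z$, which has the following property. For infinitely many $n\in\N$ there is an element $\beta\in\Lambda$ with
\[
\Lambda=\beta\Lambda_0,\qquad 0<\beta<1,\qquad \log|\beta'|\asymp n,\qquad\Bigl|\frac{\beta''}{\beta'}-\rho\Bigr|\asymp\frac 1n.
\]
\end{lemma}

\begin{proof}
Set $\omega=1$ if $K$ is totally real, and $\omega=\sqrt{-1}$ otherwise. Fix a reduced fraction $h/k<\alpha_2$, with $k\ge 1$, such that $[h/k,\alpha_2)$ contains no conjugate of $\alpha_2$. Put $\beta_0=k\alpha_2-h>0$ and $\Lambda_0=\beta_0^{-1}\Lambda$. Since $h$ and $k$ are coprime, $\Lambda_0\cap\Q=\Z$. The numbers $\beta_0''/\beta_0'$ and $\rho$ have the same sign if $K$ is totally real, and they both have modulus $1$ otherwise. In either case,
\[
\beta_0''/\beta_0'=\rho\,e^{-2\omega t_0}\qquad\text{for some }t_0\in\R.
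\]

By the unit theorem,
\[
\Gamma=\{(s,t)\in\R^2:\ (e^{s-\omega t},e^{s+\omega t})=(u',u'')\text{ for some }u\in U\}
\]
is a lattice in $\R^2$. (In the complex case it has the basis $(0,2\pi)$, $(\log|u''|,\arg u'')$, where $u$ generates $U$.) Its only point with $t=0$ is the origin, because $u'=u''$ implies that $u$ is rational, and hence that $u=1$. So if we fix a basis $(s_1,t_1),(s_2,t_2)$ of $\Gamma$, then $t_1/t_2$ is irrational.

Let $h_1/k_1$ and $h_2/k_2$ be any two consecutive convergents of $t_1/t_2$, and put $n=k_2\ge k_1$. Then $h_1k_2-h_2k_1=\pm1$ and $|k_it_1/t_2-h_i|\le 1/n$ for $i=1,2$. Hence the two vectors $k_i(s_1,t_1)-h_i(s_2,t_2)$ form a basis of $\Gamma$ contained in the rectangle
\[
[-Cn,Cn]\times[-C/n,C/n],
\]
where $C>0$ does not depend on $n$. This rectangle then contains a fundamental parallelogram of $\Gamma$ centred at the origin, so each of its translates meets $\Gamma$. In particular there is a point $(s,t)\in\Gamma$ with
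\[
Cn\le s\le 3Cn,\qquad C/n\le t-t_0\le 3C/n.
\]
Let $u$ be the corresponding unit, and put $\beta=\beta_0u$. Then $\beta\in\Lambda$ and $\beta\Lambda_0=\Lambda$, while
\[
\beta=\beta_0e^{-2s},\qquad\log|\beta'|=s+O(1),\qquad\beta''/\beta'=\rho\,e^{2\omega(t-t_0)}.
\]
These give the required estimates once $n$ is large.
\end{proof}

\section{Proof of Theorem \ref{thm.Main}}\label{sec.Proof}

Take $n$ and $\beta$ from Lemma \ref{lem.Units}, with $n$ large, and write $H=|\beta'|$ and $M_i=m_i(\beta)$. Then $|\beta''|\asymp H$ and $|L(\beta)|\asymp H/n$. Since $H/n\to\infty$, the two identities \eqref{eqn.Coeff} give, in turn,
\[
|M_1|\asymp H/n\qquad\text{and}\qquad|M_2|\asymp H.
\]
In particular $M_1M_2\ne 0$.

Suppose that $J\in\N$ and that some $\lambda\in\Lambda$ satisfies \eqref{eqn.Shorter}. Then $|\lambda'|\ll JH$ and $|L(\lambda)|\ll JH/n$, again by \eqref{eqn.Coeff}. The quotient $\gamma=\lambda/\beta$ therefore satisfies
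\begin{equation}\label{eqn.Gamma}
0<\gamma<1,\qquad|\gamma'|\ll J,\qquad
|\gamma''-\gamma'|=\frac{|L(\lambda)-\gamma'L(\beta)|}{|\beta''|}\ll\frac Jn,
\end{equation}
and so also $|\gamma''|\ll J$. Now $\gamma$ lies in $\Lambda_0$, and it is irrational because $\Lambda_0\cap\Q=\Z$. Fix $D\in\N$ such that $D\Lambda_0$ consists of algebraic integers. The discriminant of $D\gamma$ is a non-zero rational integer, so
\[
D^{-3}\le|\gamma-\gamma'|\,|\gamma-\gamma''|\,|\gamma'-\gamma''|\ll\frac{J^3}{n}.
\]
This shows that $J>c_1n^{1/3}$, for a constant $c_1=c_1(\balph)>0$.

Consequently \eqref{eqn.Shorter} has no solution when $J=\lfloor c_1n^{1/3}\rfloor$, and Proposition \ref{prop.Gaps} provides $\btau\in\N^2$ with
\[
G(\balph,\btau)\ge J\gg n^{1/3}\qquad\text{and}\qquad\log|\btau|\le\log(JH)+O(1)\ll n.
\]
Hence $G(\balph,\btau)\gg(\log|\btau|)^{1/3}$. Since $G(\balph,\btau)$ tends to infinity with $n$, infinitely many different $\btau$ arise in this way, and Theorem \ref{thm.Main} is proved.\qed

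\medskip
We end with a remark about the constants. Generators of $U$ can be computed, so the constant $c$ obtained above is effective. If effectivity is not needed, the exponent can be improved by replacing the discriminant bound with Roth's theorem \cite{Roth1955}. This states that, for a real irrational algebraic number $w$ and for $\epsilon>0$,
\[
|\ell_1w+\ell_2|\gg_{w,\epsilon}\max\{|\ell_1|,|\ell_2|\}^{-1-\epsilon}\qquad\text{for all }(\ell_1,\ell_2)\in\Z^2\setminus\{(0,0)\}.
\]
Since $\Lambda_0\cap\Q=\Z$, the group $\Lambda_0$ has a basis $1,\theta_1,\theta_2$. The algebraic number $w=(\theta_1''-\theta_1')/(\theta_2''-\theta_2')$ is real for both types of field. It is irrational, as otherwise $\theta_1-w\theta_2$ would be an irrational element of $K$ with two equal conjugates. Write the number $\gamma$ in \eqref{eqn.Gamma} as $\ell_0+\ell_1\theta_1+\ell_2\theta_2$. Then $(\ell_1,\ell_2)\ne(0,0)$, and $|\ell_1|,|\ell_2|\ll J$ because all conjugates of $\gamma$ are $O(J)$. Therefore
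\[
J/n\gg|\gamma''-\gamma'|\gg|\ell_1w+\ell_2|\gg_\epsilon J^{-1-\epsilon},
\]
so that $J\gg_\epsilon n^{1/(2+\epsilon)}$. Finishing the proof as before, we find that for every $\kappa<1/2$ there are infinitely many $\btau\in\N^2$ with $G(\balph,\btau)\ge(\log|\btau|)^{\kappa}$.

\begin{thebibliography}{99}

\bibitem{BakeWust1993}
A.~Baker and G.~W\"ustholz, \emph{Logarithmic forms and group varieties}, J. Reine Angew. Math. \textbf{442} (1993), 19--62.

\bibitem{BertKim2018}
V.~Berth\'e and D.~H.~Kim, \emph{Some constructions for the higher-dimensional three-distance theorem}, Acta Arith. \textbf{184} (2018), 385--411.

\bibitem{Bleh2012}
P.~M.~Bleher, Y.~Homma, L.~L.~Ji, R.~K.~W.~Roeder, and J.~D.~Shen, \emph{Nearest neighbor distances on a circle: multidimensional case}, J. Stat. Phys. \textbf{146} (2012), 446--465.

\bibitem{BoreShaf1966}
Z.~I.~Borevich and I.~R.~Shafarevich, \emph{Number Theory}, Academic Press, New York, 1966.

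\bibitem{CassSwin1955}
J.~W.~S.~Cassels and H.~P.~F.~Swinnerton-Dyer, \emph{On the product of three homogeneous linear forms and indefinite ternary quadratic forms}, Philos. Trans. Roy. Soc. London Ser. A \textbf{248} (1955), 73--96.

\bibitem{DhanFlynHayn2026}
K.~Dhanda, J.~Flynn, and A.~Haynes, \emph{A geometric proof of Peck's theorem}, preprint (2026), arXiv:2609.29469.

\bibitem{Hayn2026}
A.~Haynes, \emph{Gaps theorems for linear forms with cubic coefficients}, preprint (2026), arXiv:2610.07471.

\bibitem{HaynMark2020}
A.~Haynes and J.~Marklof, \emph{Higher dimensional Steinhaus and Slater problems via homogeneous dynamics}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 537--557.

\bibitem{Lian1979}
F.~M.~Liang, \emph{A short proof of the $3d$ distance theorem}, Discrete Math. \textbf{28} (1979), 325--326.

\bibitem{Peck1961}
L.~G.~Peck, \emph{Simultaneous rational approximations to algebraic numbers}, Bull. Amer. Math. Soc. \textbf{67} (1961), 197--201.

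\bibitem{Roth1955}
K.~F.~Roth, \emph{Rational approximations to algebraic numbers}, Mathematika \textbf{2} (1955), 1--20.

\bibitem{Shap2011}
U.~Shapira, \emph{A solution to a problem of Cassels and Diophantine properties of cubic numbers}, Ann. of Math. (2) \textbf{173} (2011), 543--557.

\bibitem{Sos1958}
V.~T.~S\'os, \emph{On the distribution mod $1$ of the sequence $n\alpha$}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{1} (1958), 127--134.

\bibitem{Sura1958}
J.~Sur\'anyi, \emph{\"Uber die Anordnung der Vielfachen einer reellen Zahl mod $1$}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{1} (1958), 107--111.

\bibitem{Swie1959}
S.~\'Swierczkowski, \emph{On successive settings of an arc on the circumference of a circle}, Fund. Math. \textbf{46} (1959), 187--189.

\end{thebibliography}

\end{document}
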